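\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[On strong multiplicity one for length spectra]
{On strong multiplicity one for the length spectra of odd dimensional
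hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F72, 58J53, 22E40}

\begin{abstract}
We construct, in every odd dimension at least three, two closed hyperbolic
manifolds whose primitive length spectra differ at exactly four lengths. The
strong multiplicity one theorem for length spectra, which Bhagwat--Rajan and
Kelmer proved for all other rank one symmetric spaces of non-compact type,
therefore fails in each of the remaining cases.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a closed connected hyperbolic manifold. For $\lambda>0$ let
$m_X(\lambda)$ be the number of oriented primitive closed geodesics of length
$\lambda$ on $X$. The function $m_X$ is the primitive length spectrum of $X$.
Primitive geodesics play the part of primes, and the corresponding Euler
product is the Ruelle zeta function
\[
\zeta_X(s)=\prod_{\lambda>0}(1-e^{-s\lambda})^{m_X(\lambda)}.
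\]
The analogy with automorphic $L$-functions suggests a strong multiplicity one
property: if $m_{X_1}(\lambda)=m_{X_2}(\lambda)$ for all but finitely many
$\lambda$, then $m_{X_1}=m_{X_2}$.

Bhagwat and Rajan established this property in \cite{BR11} for hyperbolic
manifolds of even dimension. Kelmer refined their theorem and extended it to
compact quotients of the complex, quaternionic and octonionic hyperbolic spaces
(Theorem 3 of \cite{Ke14}). He left open the case of real hyperbolic manifolds
of odd dimension, where he showed that $X_1$ and $X_2$ must be isospectral and
that the exceptional lengths must be rationally dependent (Theorems 2 and 4 of
\cite{Ke14}). In dimension three the property is known for variants of the
length spectrum which also involve the holonomy of the geodesics (see
\cite{EGM98} and \cite{BF19}).

We prove that for the length spectrum itself the property fails in every odd
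dimension.

\begin{theorem}\label{main}
There is a number $\ell>0$ with the following property. For every $r\ge 1$
there exist a closed orientable arithmetic hyperbolic manifold of dimension
$2r+1$, two connected double covers $X_1$ and $X_2$ of it, and an integer
$c\ne0$, such that
\[
m_{X_1}(\lambda)-m_{X_2}(\lambda)=
\begin{cases}
6c&\text{if }\lambda=\ell,\\
-3c&\text{if }\lambda=2\ell,\\
-2c&\text{if }\lambda=3\ell,\\
c&\text{if }\lambda=6\ell,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Together with the results quoted above, this settles the question in rank one.

\begin{corollary}\label{rankone}
Let $\mathcal H$ be a rank one symmetric space of non-compact type. The
primitive length spectra of the closed manifolds covered by $\mathcal H$ have
the strong multiplicity one property if and only if $\mathcal H$ is not a real
hyperbolic space of odd dimension.
\end{corollary}

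Another consequence is that a quotient of two Ruelle zeta functions can be a
non-trivial finite Euler product (Corollary \ref{ruelle}).

The manifolds come from congruence subgroups of an orthogonal group over
$\Q(\sqrt3)$, and their difference is endoscopic. The relevance of the work of
Labesse and Langlands \cite{LL79} to the isospectral manifolds of Vign\'eras
\cite{Vi80} was pointed out by Rajan in \cite{Ra07}. The earlier construction
closest to ours is that of Bartel and Page \cite{BP24}. They control the
difference between the spectra of two Vign\'eras orbifolds by Hecke characters
of a quadratic extension, and obtain hyperbolic $3$-orbifolds which are
isospectral on functions but not on $1$-forms. We work only with conjugacy
classes, using the decomposition into $\kappa$-orbital integrals due to
Langlands and Kottwitz (see \cite{Ko86}). The one case of the fundamental lemma
that we need is essentially the computation of \cite{LL79}, and we prove it
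directly.

The argument has two main steps. We first impose congruence conditions at
auxiliary places so that all closed geodesics cancel, except for those coming
from a single torus whose group of units has rank one. These have lengths
$n\ell$, and their signed number is a norm from $\Q(\sqrt 3)$ which is in
general exponentially large in $n$. We then balance geodesics of the same
length and different holonomy against each other. The norm is a quadratic form,
so its second differences are constant. What survives is a periodic function of
$n$, and its M\"obius transform has finite support.

Section \ref{pre} introduces the fields and the quadratic space. In Section
\ref{orb} we compute the local orbital integrals and recall the global
decomposition, and in Section \ref{norms} we prove the identity between norms.
The manifolds are defined in Section \ref{manifolds}. Theorem \ref{main} is
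proved in Section \ref{proof} and its consequences are drawn in Section
\ref{applications}.

\section{Notation and Preliminaries}\label{pre}
All number fields lie in $\overline\Q\subset\C$. Let $F=\Q(\sqrt3)$, with ring
of integers $\cO$, finite ad\`eles $\Af$ and norm $\Nm=\Nm_{F/\Q}$. We write
$\infty_0$ for the given real place and $\infty_1$ for the other one. For a
finite place $v$, the symbols $\cO_v$, $\varpi$ and $q_v$ denote the local ring,
a uniformiser and the size of the residue field. The residue fields above $2$
and $3$ are $\mathbb F_2$ and $\mathbb F_3$. The class number of $F$ is one.
Its narrow class group has order two and is generated by the ideal of any
element of negative norm.

We write $\chi_3$ and $\chi_4$ for the odd Dirichlet characters modulo $3$ and
$4$, and $\chi_{12}=\chi_3\chi_4$.

\begin{lemma}\label{field}
There is a quadratic extension $L\subset\R$ of $F$ with the following
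properties.
\begin{enumerate}
\item The place $\infty_0$ and the places dividing $6$ split in $L$, and
$\infty_1$ does not.
\item The units of $L$ of relative norm one are $\pm u^n$, $n\in\Z$, for some
$u>1$.
\item We have $L\cap\Q^{\rm ab}=F$, and $u$ is not a $p$-th power in
$L\Q^{\rm ab}$ for any prime $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The prime $11$ splits in $F$. Choose $t\in\cO$ close to $5+5^{-1}$ at the
places dividing $6$, with $\ord_{11}\Nm(t+2)=1$, and with $|t|<2$ at
$\infty_1$. This is possible because non-zero ideals are dense in
$F_{\infty_1}$. By adding $a(2+\sqrt3)^k$, with $a$ a sufficiently divisible
positive integer and $k$ large, we may also assume that $t>2$. Then
$L=F(\sqrt{t^2-4})$ satisfies (1), and (2) follows from the unit theorem. Since
$L$ has both real and complex places, it is not Galois over $\Q$. Hence
$L\cap\Q^{\rm ab}=F$.

Suppose that $u$ is a $p$-th power in $L\Q^{\rm ab}$. If $p$ is odd, the real
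$p$-th root of $u$ does not lie in $L$ by (2), and it generates a real Galois
extension of $L$. This is impossible. Let $p=2$. A root $u_1$ of $z^2-tz+1$ is
a power of $u$, so $t+2=(u_1+1)^2/u_1$ is a square in
$\Q^{\rm ab}(\sqrt{t^2-4})$. Thus one of $t\pm2$ is a square in $\Q^{\rm ab}$,
and its norm must then be a square in $F$. But $\Nm(t+2)$ has odd order at
$11$, and $\Nm(t-2)<0$.
\end{proof}

We fix $L$ and $u$, and put $\ell=\log u$. Let $\eta=\prod\eta_v$ be the
quadratic character of $L/F$, and write $\eta(v)=\eta_v(\varpi)$ if $v$ is
unramified. Let $\Sigma$ be the set of finite places which divide $6$ or ramify
in $L$.

Now fix $r\ge1$, and write $r=\sum_{d\in D}d$, where $D$ is a set of distinct
powers of $2$. Let $\zeta_d$ be a primitive $4d$-th root of unity. The CM field
$E_d=F(\zeta_d)$ has degree $2d$ over $F$ and contains the group $\mu_3$ of cube
roots of unity. Put
\[
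E=L\times\prod_{d\in D}E_d .
\]
This algebra has dimension $2r+2$ and an involution $x\mapsto\bar x$ which is
non-trivial on each factor. Let $T$ be the $F$-torus defined by $x\bar x=1$,
and put
\[
\delta=(u,(\zeta_d)_d)\in T(F),\qquad W=\{1\}\times\prod_{d\in D}\mu_3\subset T(F).
\]
The $6d$ roots of unity of order $4d$ or $12d$ all generate $E_d$. They are the
roots of the three irreducible polynomials
\begin{equation}\label{three}
z^{2d}-az^d+1,\qquad a\in\{0,\sqrt3,-\sqrt3\}.
\end{equation}
For odd $n$, each of these polynomials has exactly one root in
$\zeta_d^n\mu_3$. For $\omega\in W$, let $a_d(\omega)$ be the value of $a$ which
belongs to $\zeta_d\omega_d$. If $(n,6)=1$, the value which belongs to
$(\zeta_d\omega_d)^n$ is $\chi_{12}(n)a_d(\omega)$.

Choose $F$-homomorphisms $\tau_0,\dots,\tau_r:E\to\overline\Q$, one from each
pair exchanged by the involution, with $\tau_0(\delta)=u$. For each $d\in D$
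fix an index $j(d)$ such that $\tau_{j(d)}$ factors through $E_d$.

Let $M$ be a positive integer divisible by the order of every root of unity of
degree at most $2r+2$ over $F$. Let $M_2$ be the largest power of $2$ dividing
$2M$, and put
\[
Q=12M^2,\qquad A=\Z/Q\Z .
\]
We identify $\mu_Q$ with $A$ by choosing a generator. Note that $\mu_M$ is then
contained in $6A$. The $2$-primary component of an element $b$ of $A$ or of
$A^{r+1}$ is denoted $b^{(2)}$.

We call a finite place $v$ of $F$, together with an embedding
$\overline\Q\to\overline{F}_v$ over $F$, \emph{admissible} if $v$ is inert in
$L$ and $q_v\equiv Q-1\pmod{Q^2}$. Such a place does not lie in $\Sigma$. If
$y\in\overline F_v$ is a unit whose reduction is a $(q_v+1)$-th root of unity,
let $\pi_v(y)\in\mu_Q=A$ be the element congruent to $y^{(q_v+1)/Q}$. The
homomorphism $\pi_v$ is the identity on $\mu_Q$.

\begin{lemma}\label{cheb}
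For each $b\in A$ there are infinitely many admissible places $v$ with
$\pi_v(u)=b$.
\end{lemma}
\begin{proof}
The automorphism $\zeta\mapsto\zeta^{Q-1}$ of $\Q(\mu_{Q^2})$ fixes $F$, since
$Q-1\equiv-1\pmod{12}$. By Lemma \ref{field}(3) it extends to an automorphism
$g$ of $L(\mu_{Q^2},u^{1/Q})$ with $g(u)=u^{-1}$. By the same lemma and Kummer
theory, $u^{1/Q}$ has degree $Q$ over $L(\mu_{Q^2})$. Hence we can arrange that
$u^{1/Q}g(u^{1/Q})=b$ in $\mu_Q$. A place with Frobenius $g$ has the required
properties, and the Chebotarev density theorem applies.
\end{proof}

Using the lemma we fix distinct admissible places $v_*$ and $v_d,w_d$
($d\in D$) such that
\begin{equation}\label{places}
\begin{gathered}
\pi_{v_*}(u)\ \text{has order }M_2,\qquad \pi_{w_d}(u)=1,\\
\pi_{v_d}(u)^{(2)}=\pi_{v_d}(\tau_{j(d)}(\delta)),\qquad
\pi_{v_d}(u)\equiv1\pmod 3 .
\end{gathered}
\end{equation}
Let $\beta\in\cO$ generate the product of the primes $v_d$, and be positive at
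$\infty_1$. Let $V$ be the space $E$ with the symmetric bilinear form
\[
\langle x,y\rangle=\Tr_{E/F}\bigl((\beta,1,\dots,1)\,x\bar y\bigr).
\]
It has signature $(2r+1,1)$ at $\infty_0$ and is positive definite at
$\infty_1$. Let $G={\rm SO}(V)$, so that $T\subset G$. Let $G_\infty$ be the
identity component of $G(F_{\infty_0})$, which is the group of orientation
preserving isometries of $\mathbb H^{2r+1}$. Put $G^+=G(F)\cap G_\infty$. Then
$G(F)=\{\pm1\}\times G^+$.

Let $\Lambda$ be the maximal order of $E$, and let $K_v$ be the stabiliser of
$\Lambda_v$ in $G(F_v)$. The lattice $\Lambda_v$ is self dual unless
$v\in\Sigma$ or $v$ is one of the $v_d$. Let $\iota$ be the map which
conjugates the factor $L$ and fixes the others. It is an isometry of
determinant $-1$ which preserves $\Lambda$ and normalises $T$.

Let $v$ be admissible and let $F_v'$ be the unramified quadratic extension of
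$F_v$. The $\tau_j$ identify $V_v$ with an orthogonal sum of $r+1$ copies of
$F_v'$. The form on each copy is $\Tr(x\bar y)$ multiplied by a unit, except
that for $v=v_d$ the multiplier in coordinate $0$ has valuation one. The group
$T(F_v)$ consists of the vectors $t=(t_0,\dots,t_r)$ of elements of norm one.
Let $U_v$ be the kernel of the action of $K_v$ on $\Lambda_v/\varpi\Lambda_v$.
We define a compact open group $C_v$ and a surjective homomorphism by
\[
C_v=T(F_v)U_v,\qquad \pi_v:C_v\to A^{r+1},\qquad
tU_v\mapsto(\pi_v(t_0),\dots,\pi_v(t_r)).
\]
If $\pi_v(g)=b$, the values of $\pi_v$ on the eigenvalues of $g$ are
$\pm b_0,\dots,\pm b_r$. We call $b$ \emph{regular} if these $2r+2$ elements
are distinct.

\section{Unstable orbital integrals}\label{orb}
We call $\gamma\in G^+$ \emph{regular hyperbolic} if its eigenvalues are
distinct and one of them is $e^\lambda$ with $\lambda>0$. Then $\lambda$ is the
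translation length of $\gamma$, and $\pm1$ are not eigenvalues. Since $V$ is
anisotropic, every irreducible factor $P$ of the characteristic polynomial is
self reciprocal. Let $P_0$ be the factor with the roots $e^{\pm\lambda}$, and
let $\cP$ be the set of the other factors. Write $B=F[\gamma]=\prod_PB_P$, and
let $B^+=\prod_PB_P^+$ be the subalgebra fixed by the involution
$\gamma\mapsto\gamma^{-1}$. The centraliser $T_\gamma$ of $\gamma$ in
${\rm O}(V)$ is the norm one torus of $B/B^+$, which lies in $G$.

We recall the classification of isometries (see \cite{Mi69} and \cite{BCM03}).
Let $k$ be $F$ or a completion of $F$, and let $\gamma'\in G(k)$ have the same
characteristic polynomial as $\gamma$. Then $\gamma'$ makes $V_k$ a free
$B_k$-module of rank one, on which the form is $\Tr(\alpha x\bar y)$. The class
$\alpha(\gamma')$ of $\alpha\in(B_k^+)^\times$ modulo norms from $B_k^\times$
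determines the ${\rm O}(V_k)$-conjugacy class of $\gamma'$. The classes $\alpha$
which occur are those whose form is isometric to $V_k$. We say that $\gamma'$
is \emph{stably conjugate} to $\gamma$ if the two are conjugate in
$G(\bar k)$. Exactly one of $\gamma'$ and $\iota\gamma'\iota$ is stably
conjugate to $\gamma$. Hence the same invariants $\alpha$ classify the
$G(k)$-conjugacy classes in the stable class of $\gamma$.

For $k=F_v$, let $\kappa_P(\gamma')=\pm1$ be the product, over the places of
$B_P^+$ above $v$, of the norm residue symbols of
$\alpha(\gamma')/\alpha(\gamma)$ for $B_P/B_P^+$. The determinant of
$\Tr(\alpha x\bar y)$ modulo squares is independent of $\alpha$. A change of
$\alpha$ multiplies the Hasse invariant by the product of all the norm residue
symbols of the ratio (\cite[\S2]{Mi69}, \cite[\S4]{BCM03}). Consequently
\begin{equation}\label{hasse}
\kappa_{P_0}(\gamma')=\prod_{P\in\cP}\kappa_P(\gamma').
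\end{equation}
For $Y\subset\cP$ we put $\kappa_Y=\prod_{P\in Y}\kappa_P$, and we write
$\kappa=\kappa_{\cP}=\kappa_{P_0}$.

At a finite place we give volume one to $K_v$ and to the maximal compact
subgroup of $T_\gamma(F_v)$. For a locally constant function $f$ of compact
support on $G(F_v)$ we set
\[
O_\gamma(f)=\int_{T_\gamma(F_v)\backslash G(F_v)}f(g^{-1}\gamma g)\,dg,\qquad
O^Y_\gamma(f)=\sum_{\gamma'}\kappa_Y(\gamma')O_{\gamma'}(f),
\]
where $\gamma'$ runs over the conjugacy classes in the stable class of
$\gamma$. We write $O^\kappa_\gamma$ when $Y=\cP$. For functions on $G(\Af)$,
or on a product of several $G(F_v)$, the same symbols denote the products of
the local distributions.

\subsection{The Local Theory}
At an admissible place, a function $\varphi$ on $A^{r+1}$ gives a function
$\varphi\circ\pi_v$ on $C_v$, which we extend by zero.

\begin{lemma}\label{aux}
Let $v$ be admissible. An element $g\in C_v$ with $\pi_v(g)$ regular is
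conjugate in $C_v$ to an element of $T(F_v)$. If $\varphi$ is supported on
regular vectors, or if $\gamma\in T(F)$ and $\pi_v(\gamma)$ is regular, then
\[
O^Y_\gamma(\varphi\circ\pi_v)=\vol(C_v)\sum_t\kappa_Y(t)\varphi(\pi_v(t)).
\]
Here $t$ runs over the elements of $T(F_v)$ stably conjugate to $\gamma$. These
are obtained from any one of them by permuting the coordinates and inverting an
even number of coordinates.
\end{lemma}
\begin{proof}
Let $p$ be the residue characteristic. The group $C_v$ is the semidirect
product of $\mu_{q_v+1}^{\,r+1}$ and the pro-$p$ group $U_v$. By the
Schur--Zassenhaus theorem we may conjugate $g$ so that its prime-to-$p$ part
lies in the first factor. This part has the same image under $\pi_v$ as $g$,
so its eigenvalues are distinct. Since $g$ commutes with it, $g\in T(F_v)$.

Under either hypothesis only regular vectors $b$ contribute to the integral. An
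element $t\in T(F_v)$ with $\pi_v(t)=b$ is determined by $b$ and its
characteristic polynomial. Hence a conjugacy class which meets $\pi_v^{-1}(b)$
contains exactly one such $t$, and $g^{-1}tg\in\pi_v^{-1}(b)$ if and only if
$g\in C_v$. This gives the formula. The last assertion describes the Weyl group
of $T$.
\end{proof}

For $n>0$ prime to $6$ and $\omega\in W$, put $\xi_j=\tau_j(\delta\omega)$ and
\begin{equation}\label{resultant}
\begin{aligned}
R(n,\omega)&=\prod_{j=1}^r(u^n+u^{-n}-\xi_j^n-\xi_j^{-n})\\
&=\prod_{d\in D}\bigl(u^{nd}+u^{-nd}-\chi_{12}(n)a_d(\omega)\bigr).
\end{aligned}
\end{equation}
This element of $\cO$ is positive at $\infty_0$. In the next two lemmas we let
$x=(\delta\omega)^n$. It is regular hyperbolic, and $F[x]=E$. Since $\iota$
preserves $\Lambda$, the group $G(F_v)$ is transitive on the lattices isometric
to $\Lambda_v$. Therefore
\begin{equation}\label{lattices}
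O_x^\kappa(\one_{K_v})=\sum_\alpha\kappa(\alpha)\sum_{\cM}
\vol(\Stab_{T(F_v)}\cM)^{-1}.
\end{equation}
Here $\alpha$ runs over the classes modulo norms, and $\cM$ runs over the
$T(F_v)$-orbits of $x$-stable lattices in $E_v$ which, with the form given by
$\alpha$, are isometric to $\Lambda_v$.

The following lemma is a case of the fundamental lemma. It reduces to the
computation of Labesse and Langlands in \cite[\S2]{LL79}.

\begin{lemma}\label{good}
If $v\notin\Sigma$ is not one of the $v_d$, then
\[
O_x^\kappa(\one_{K_v})=(\eta(v)q_v)^{h},\qquad h=\ord_vR(n,\omega).
\]
\end{lemma}
\begin{proof}
The determinant is independent of $\alpha$ and $v$ is odd. So the lattices in
\eqref{lattices} are simply the self dual $x$-stable lattices. The roots of
unity $\xi_j^{\pm n}$, $1\le j\le r$, are distinct modulo $v$ and not congruent
to $\pm1$. The idempotents of $\cO_v[x+x^{-1}]$ split the sum
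\eqref{lattices} into a product, according to the irreducible factors of the
characteristic polynomial of $x+x^{-1}$ modulo $v$.

On a piece which does not contain $L_v$, the element $x$ generates the maximal
order, so $\cM$ is a fractional ideal. Self dual fractional ideals exist only
when $\alpha$ is the class of a unit. They then form one orbit, with maximal
compact stabiliser. Such a piece contributes $1$. If $h=0$, the remaining piece
is $L_v$. A self dual lattice in this plane is a module over its even Clifford
order, which is the maximal order $\cO_{L_v}$. So this piece also contributes
$1$.

Let $h>0$. By Hensel's lemma the remaining piece is $L_v\times L_v$, where $x$
is $(y,y')$ with $y\equiv y'\pmod\varpi$, and
$\cO_v[y]=\cO_v[y']=\cO_{L_v}$. The element
\[
y+y^{-1}-y'-y'^{-1}=(y-y')(1-(yy')^{-1})
\]
has valuation $h$, and its second factor is a unit. It follows that $x$
generates the order of all pairs in $\cO_{L_v}\times\cO_{L_v}$ which are
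congruent modulo $\varpi^h$.

Let $\cM$ be a self dual $\cO_{L_v}$-lattice, and let $\cM_0,\cM_1$ be its
intersections with the two factors. Its projections are the duals
$\cM_0^*,\cM_1^*$, and $\cM/(\cM_0\oplus\cM_1)$ is the graph of an
anti-isometry $\cM_0^*/\cM_0\to\cM_1^*/\cM_1$. Both modules are isomorphic to
$\cO_{L_v}/\varpi^k$ for some $k\ge0$. The lattice is $x$-stable exactly when
$k\le h$. If $v$ is inert, both components of $\alpha$ have valuation congruent
to $k$ modulo $2$. If $v$ is split, there is only one class $\alpha$. In either
case $k$ determines $\alpha$, and $\kappa(\alpha)=\eta(v)^k$. The
anti-isometries form a torsor under the norm one elements of
$\cO_{L_v}/\varpi^k$. Hence each $k$ gives one orbit, and for $k\geq 1$ its
stabiliser has index $(q_v-\eta(v))q_v^{k-1}$ in the maximal compact subgroup.
The sum is
\[
1+\sum_{k=1}^h\eta(v)^k(q_v-\eta(v))q_v^{k-1}=(\eta(v)q_v)^h.\qedhere
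\]
\end{proof}

\begin{lemma}\label{bad}
Let $v\in\Sigma$. Then $O_x^\kappa(\one_{K_v})$ is a positive rational number
which is independent of $n$. Moreover $\rho=R(n,\omega)/R(1,\omega)$ is a unit
at $v$, and $\eta_v(\rho)=1$.
\end{lemma}
\begin{proof}
Suppose that $v\mid6$. Then $v$ splits in $L$, so $\kappa$ and $\eta_v$ are
trivial. The sum \eqref{lattices} is finite, and it is positive because $x$
preserves $\Lambda_v$. Since $q_v\le3$, the closed group generated by
$\delta\omega$ is a pro-$\{2,3\}$ group. It is therefore also generated by $x$,
so $x$ and $\delta\omega$ preserve the same lattices. In the same way
$y=u\xi_j^{\pm1}$ and $y^n$ generate the same closed group, so $y^n-1$ and
$y-1$ have the same valuation. By the first expression in \eqref{resultant},
$\rho$ is a unit.

Suppose that $v$ ramifies in $L$. Then $v\nmid6$, and $u\equiv\pm1$ modulo the
prime above $v$. So an $x$-stable lattice is a sum $\cM_0\oplus\cM'$, where
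$\cM_0\subset L_v$ and $\cM'$ is a fractional ideal of $\prod_dE_{d,v}$. The
lattice $\Lambda_v$ is integral and its determinant has valuation one. The
determinant of $\cM'$ has even valuation. Hence, for a lattice in
\eqref{lattices}, $\cM'$ is self dual. As before this determines its orbit and
the corresponding components of $\alpha$, so $\kappa(\alpha)=1$. The lattice
$\cM_0$ is the unique maximal integral lattice of an anisotropic plane. Thus
the sum equals $1$.

Finally, $u^{nd}+u^{-nd}\equiv u^d+u^{-d}\equiv\pm2$ modulo $v$. By the second
expression in \eqref{resultant}, $\rho$ is congruent to a product of factors
$1$ and $(2\pm\sqrt3)^2$. So it is the square of a unit.
\end{proof}

\subsection{The Global Theory}
The next statement is the usual first step in the stabilisation of the trace
formula (see \cite[\S9]{Ko86}). In our case it has a short proof.

\begin{proposition}\label{prestab}
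Let $\gamma$ be regular hyperbolic, and let $f$ be locally constant with
compact support on $G(\Af)$. Then
\[
\sum_{\gamma'}O_{\gamma'}(f)=2^{-|\cP|}\sum_{Y\subset\cP}O^Y_\gamma(f),
\]
where $\gamma'$ runs over the $G(F)$-conjugacy classes in the stable class of
$\gamma$.
\end{proposition}
\begin{proof}
At a real place the stable class is a single conjugacy class, because the form
must be positive definite on every plane of rotation. At almost all finite
places only the class of $\gamma$ meets $K_v$. Consider a family $(\gamma'_v)$
of local classes in the stable class, almost all equal to that of $\gamma$. By
class field theory, the invariants $\alpha(\gamma_v')$ come from a global
$\alpha$ if and only if $\prod_v\kappa_P(\gamma_v')=1$ for every factor $P$. In
that case $\alpha$ is unique modulo norms, and its form is isometric to $V$ by
the Hasse--Minkowski theorem. By \eqref{hasse} it suffices to impose the
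condition for $P\in\cP$. Its indicator function is
$2^{-|\cP|}\sum_Y\prod_v\kappa_Y(\gamma_v')$.
\end{proof}

\section{A Lemma about norms}\label{norms}
For $n>0$ prime to $6$ and $\omega\in W$, we define a non-zero rational number
by the following product over the finite places:
\[
Z(n,\omega)=\prod_{v\in\Sigma}O^\kappa_{(\delta\omega)^n}(\one_{K_v})
\prod_{v\notin\Sigma}(\eta(v)q_v)^{\ord_vR(n,\omega)}.
\]

\begin{lemma}\label{weights}
There are a non-empty finite set $I$, elements $\omega_i\in W$ and signs
$s_i=\pm1$, for $i\in I$, such that $\sum_{i\in I}s_iZ(n,\omega_i)$ is non-zero
and independent of $n$.
\end{lemma}
\begin{proof}
Let $\rho=R(n,\omega)/R(1,\omega)$. By Lemma \ref{bad} and the reciprocity law,
$\prod_{v\notin\Sigma}\eta(v)^{\ord_v\rho}$ is the sign of $\rho$ at
$\infty_1$, and $\prod_{v\notin\Sigma}q_v^{\ord_v\rho}=|\Nm\rho|$. This step
corresponds to the product formula for transfer factors in \cite{LS87}. Since
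$\rho$ is positive at $\infty_0$, we obtain
\begin{equation}\label{zn}
Z(n,\omega)=\frac{Z(1,\omega)}{\Nm R(1,\omega)}\,\Nm R(n,\omega).
\end{equation}

Put $\sigma(0)=-2$ and $\sigma(\pm\sqrt3)=1$. Choose integers $e(\omega)$ and a
rational number $c_1\ne0$ such that
\[
e(\omega)\frac{Z(1,\omega)}{\Nm R(1,\omega)}=c_1\prod_{d\in D}\sigma(a_d(\omega))
\qquad\text{for all }\omega\in W.
\]
For every $y\in F$ we have
\[
\Nm(y+\sqrt3)+\Nm(y-\sqrt3)-2\Nm(y)=-6 .
\]
The map $\omega\mapsto(a_d(\omega))_d$ is a bijection from $W$ to
$\{0,\pm\sqrt3\}^D$. Hence \eqref{resultant} and \eqref{zn} give
\[
\sum_{\omega\in W}e(\omega)Z(n,\omega)=c_1(-6)^{|D|}.
\]
It remains to list each $\omega$ exactly $|e(\omega)|$ times, with the sign of
$e(\omega)$.
\end{proof}

\section{The two manifolds}\label{manifolds}
Fix $I$, $\omega_i$ and $s_i$ as in Lemma \ref{weights}. For each
$\epsilon\in\{\pm1\}^I$ choose a further admissible place $w_\epsilon$ with
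$\pi_{w_\epsilon}(u)=1$, all the chosen places being distinct. Let $S$ be the
set of the places $v_*$, $v_d$, $w_d$ and $w_\epsilon$.

For $g$ in $\prod_{v\in S}C_v\times\prod_{v\notin S}K_v$, put
$y_d=\pi_{w_d}(g)_0$. Let $K$ be the set of those $g$ for which there exist
$(k_i)\in A^I$ and $(n_d)\in A^D$ such that, for all $\epsilon$ and $d$,
\begin{align}
\pi_{w_\epsilon}(g)_0&=\textstyle\sum_i\epsilon_ik_i,\label{k1}\\
\pi_{v_*}(g)&=\textstyle\sum_ik_i\,\pi_{v_*}(\delta\omega_i),\label{k2}\\
\pi_{v_d}(g)^{(2)}&=n_d\,\pi_{v_d}(\delta)^{(2)},\label{k3}\\
\pi_{v_d}(g)_0-\pi_{v_d}(g)_{j(d)}&\equiv y_d\pmod3,\label{k4}\\
n_d\equiv y_d&\equiv\textstyle\sum_ik_i\pmod2.\label{k5}
\end{align}
These conditions are linear, so $K$ is a compact open subgroup of $G(\Af)$.
Note that each $\pi_{v_*}(\delta\omega_i)$ is killed by $6M$.

By \eqref{k1} the element $g$ determines each $2k_i$, and hence the parity of
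$k_i$. By \eqref{k3} it determines $n_d$ modulo $4$. We therefore have two
quadratic characters of $K$,
\[
\psi_1(g)=\prod_{i\in I}s_i^{k_i}\prod_{d\in D}(-1)^{(n_d-y_d)/2}
\quad\text{and}\quad
\psi_2(g)=(-1)^{\sum_ik_i}\psi_1(g).
\]
For $a=1,2$ we define
\[
K^a=\ker\psi_a,\qquad \Gamma=G^+\cap K,\qquad\Gamma_a=G^+\cap K^a,\qquad
X_a=\Gamma_a\backslash\mathbb H^{2r+1}.
\]
Since $V$ is definite at $\infty_1$, these groups are cocompact arithmetic
lattices in $G_\infty$.

Let $\theta:G(\Af)\to\Af^\times/\Af^{\times2}$ be the spinor norm. The spinor
norms of $G^+$ are the classes of the totally positive elements $F_+^\times$.
Strong approximation for the spin group gives
\begin{equation}\label{strong}
G^+K'=\theta^{-1}(F_+^\times\theta(K'))
\end{equation}
for every compact open subgroup $K'$ (see \cite[\S101, \S104]{OM63}). Thus
$H=G^+K$ is an open normal subgroup of finite index in $G(\Af)$.

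\begin{lemma}\label{covers}
The group $\Gamma$ is torsion free. For $a=1,2$ we have $H=G^+K^a$ and
$[\Gamma:\Gamma_a]=[K:K^a]=2$.
\end{lemma}
\begin{proof}
Suppose that $\gamma\in\Gamma$ has prime order $p$. Then $p\mid M$. By
\eqref{k1} we have $2pk_i=0$ in $A$, so $6M$ divides every $k_i$. By \eqref{k2},
$\pi_{v_*}(\gamma)=0$. Since $\pi_{v_*}$ is injective on $\mu_p$, all the
eigenvalues of $\gamma$ equal $1$. This is a contradiction.

Fix $d$ and choose $t\in T(F_{w_d})$ with $\pi_{w_d}(t)=(3,0,\dots,0)$. The
ad\`elic element with component $t^2$ at $w_d$ and $1$ elsewhere lies in $K$.
Its spinor norm is trivial, and both $\psi_1$ and $\psi_2$ take the value $-1$
on it. So $K^a$ has index two and $\theta(K^a)=\theta(K)$. By \eqref{strong} we
get $G^+K^a=H$. It follows that $K=\Gamma K^a$.
\end{proof}

The function $\one_{K^1}-\one_{K^2}$ equals $\psi_1$ on the part of $K$ where
$\sum k_i$ is odd, and it vanishes elsewhere. It is therefore the product of
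the following functions:
\begin{itemize}
\item $\one_{K_v}$, for each $v\notin S$;
\item a function $f_*$ of the components at $v_*$ and the $w_\epsilon$, equal
to $\prod s_i^{k_i}$ if \eqref{k1} and \eqref{k2} hold with $\sum k_i$ odd, and
zero otherwise;
\item for each $d$, a function of the components at $v_d$ and $w_d$, equal to
$\chi_4(n_d)\chi_4(y_d)$ if \eqref{k3} and \eqref{k4} hold, and zero otherwise.
\end{itemize}

Let $h_d\in G(F_{w_d})$ act by Galois conjugation on the coordinates $0$ and $1$
of $V_{w_d}$. It normalises $C_{w_d}$ and changes the sign of $y_d$. Let $f$ be
the average of $\one_{K^1}-\one_{K^2}$ over conjugation by the group generated
by the $h_d$. The indicator of $x\equiv y\pmod 3$ minus that of
$x\equiv-y\pmod3$ is $\chi_3(x)\chi_3(y)$. Hence
\begin{equation}\label{f}
f=f_*\cdot\prod_{d\in D}\Bigl((\varphi_d\circ\pi_{v_d})\cdot
\tfrac12\chi_{12}(y_d)\Bigr)\cdot\prod_{v\notin S}\one_{K_v},
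\end{equation}
where
\[
\varphi_d(b)=
\begin{cases}
\chi_4(n_d)\chi_3(b_0-b_{j(d)})&\text{if }b^{(2)}=n_d\,\pi_{v_d}(\delta)^{(2)}
\text{ for some }n_d,\\
0&\text{otherwise.}
\end{cases}
\]

The primitive $4d$-th roots of unity, for $d\in D$, are distinct and have order
less than $M_2$. So $\pi_v(\delta)^{(2)}$ is regular for $v=v_*,w_d,w_\epsilon$.
By \eqref{places}, the coordinates $0$ and $j(d)$ of $\pi_{v_d}(\delta)^{(2)}$
are equal and have order $4d$, and no other two coordinates agree up to sign.
We draw three conclusions.
\begin{enumerate}
\item[(A)] On the support of $f$, the vectors $\pi_{v_*}(g)$ and $\pi_{v_d}(g)$
are regular.
\item[(B)] The function $\varphi_d$ is supported on regular vectors, and
changes sign when the coordinates $0$ and $j(d)$ are exchanged.
\item[(C)] If $n$ is odd and $\omega\in W$, then $\pi_v(\delta^n\omega)$ is
regular for $v=v_*,w_d,w_\epsilon$. If $(n,6)=1$ it is regular for every
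$v\in S$.
\end{enumerate}

We compare the two length spectra by means of
\begin{equation}\label{Delta}
\Delta(\lambda)=\sum_{k\ge1}\frac{\lambda}{k}
\bigl(m_{X_1}(\lambda/k)-m_{X_2}(\lambda/k)\bigr).
\end{equation}
The centraliser $G_{\infty,\gamma}$ of a hyperbolic element is the product of
the translations along its axis and a compact group. We give it the product of
the length measure and the probability measure. For regular hyperbolic
$\gamma$ put
\[
\tau(\gamma)=\vol\bigl(G^+_\gamma\backslash
(G_{\infty,\gamma}\times T_\gamma(\Af))\bigr).
\]
This positive number depends only on the algebra with involution $F[\gamma]$.

\begin{proposition}\label{count}
There is a constant $c_2>0$ such that, for all $\lambda>0$,
\[
\Delta(\lambda)=c_2\sum_\gamma\tau(\gamma)\,2^{-|\cP|}
\sum_{Y\subset\cP}O^Y_\gamma(f).
\]
Here $\gamma$ runs over the stable classes of regular hyperbolic elements of
translation length $\lambda$.
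\end{proposition}
\begin{proof}
The oriented closed geodesics of $X_a$ correspond to the non-trivial conjugacy
classes of $\Gamma_a$. The primitive geodesic underlying the class of $\gamma$
has length $\vol(\Gamma_{a,\gamma}\backslash G_{\infty,\gamma})$. By Lemma
\ref{covers} we have $G^+/\Gamma_a=H/K^a$. So the $\Gamma_a$-classes within the
$G^+$-class of $\gamma$ correspond to the orbits of $G^+_\gamma$ on the fixed
points of $\gamma$ in $H/K^a$. Summing over these orbits, we find
\begin{equation}\label{unfold}
\Delta(\lambda)=\frac{2}{\vol K}\sum_\gamma
\vol\bigl(G_\gamma^+\backslash(G_{\infty,\gamma}\times H_\gamma)\bigr)
\int_{H_\gamma\backslash H}(\one_{K^1}-\one_{K^2})(h^{-1}\gamma h)\,dh.
\end{equation}
The sum is over the $G^+$-classes of translation length $\lambda$, which are
also $G(F)$-classes.

We claim that $\theta(K)$ contains the product of the groups $\cO_v^\times$
over all $v$ other than $v_*$ and the $v_d$. On a plane which is a quadratic
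\'etale algebra, the rotation $y/\bar y$ has spinor norm $y\bar y$. At $w_d$ and
$w_\epsilon$ we apply this to coordinate $1$, on which $K$ imposes no condition.
At a place outside $S$ which is unramified in $L$ we apply it to $L_v$. At a
place ramified in $L$, which is odd, we use a self dual summand of $\Lambda_v$
of rank two. This proves the claim. In particular $h_d\in H$, since its spinor
norm is a unit. We may therefore replace $\one_{K^1}-\one_{K^2}$ by $f$ in
\eqref{unfold}.

Suppose that the class of $\gamma$ meets the support of $f$. By (A), $\gamma$
is regular hyperbolic. By Lemma \ref{aux}, $T_\gamma(F_v)$ is conjugate to
$T(F_v)$ for $v=v_*,v_d$. Hence $\theta(T_\gamma(\Af)K)$ contains all unit
id\`eles. The group $K$ also contains the element equal to $1$ on $S$ and to
$-1$ outside $S$. The spinor norm of $-1$ is $\det V$, which has negative norm
and has even valuation on $S$. So the spinor norm of this element generates the
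narrow class group. By \eqref{strong} we conclude that
$T_\gamma(\Af)H=G(\Af)$.

The term of $\gamma$ in \eqref{unfold} is therefore
$[G(\Af):H]^{-1}\tau(\gamma)O_\gamma(f)$, and Proposition \ref{prestab} finishes
the proof.
\end{proof}

\section{The proof of the main theorem}\label{proof}
We first show that only the torus $T$ contributes to Proposition \ref{count}.

\begin{proposition}\label{vanish}
Let $\gamma$ be regular hyperbolic, and suppose that $O^Y_\gamma(f)\ne0$. Then
$Y=\cP$, and $\gamma$ has the same characteristic polynomial as
$\delta^n\omega$ for a unique odd $n>0$ and a unique $\omega\in W$.
\end{proposition}
\begin{proof}
At every finite place a stable conjugate of $\gamma$ lies in a compact group.
So the eigenvalues of $\gamma$ are algebraic units. All conjugates over $\Q$ of
a root of $P\in\cP$ have absolute value one. By Kronecker's theorem these roots
are roots of unity, and so they lie in $\mu_M$.

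Now use \eqref{k2}, in which $\sum k_i$ is odd. Among the values of $\pi_{v_*}$
on the eigenvalues of $\gamma$, two have order $M_2$, which does not divide
$M$. For each $d\in D$ exactly $2d$ values have order $4d$ or $12d$, and there
are no others. Hence each $P\in\cP$ is one of the polynomials \eqref{three} for
some $d=d(P)\in D$, and the map $P\mapsto d(P)$ is injective.

Suppose that some $d\in D$ is not of the form $d(P)$ with $P\in Y$. By Lemma
\ref{aux} and (B), the factor of $O^Y_\gamma(f)$ at $v_d$ is a multiple of
\[
\sum_t\kappa_Y(t)\varphi_d(\pi_{v_d}(t)).
\]
Consider a non-zero term, and let $t'$ be obtained from $t$ by exchanging $t_0$
and $t_{j(d)}$. The $2$-primary components of $\pi_{v_d}(t_0)$ and
$\pi_{v_d}(t_{j(d)})$ have order $4d$. So neither coordinate is a root of any
$P\in Y$. For such $P$, the kernels of $P(t)$ and $P(t')$ are then the same,
and $t=t'$ on this subspace. Hence $\kappa_Y(t')=\kappa_Y(t)$. By (B) the terms
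of $t$ and $t'$ cancel. So the sum vanishes, contrary to our assumption.

It follows that $Y=\cP$, that $d(P)$ takes every value in $D$, and that $P_0$
is quadratic. The determinant of $\Tr(\alpha x\bar y)$ on $E_d$ is independent
of $\alpha$ modulo squares. So the plane $\ker P_0(\gamma)$ has the same
determinant as the plane $L$, and $B_{P_0}\simeq L$. The eigenvalue $e^\lambda$
is thus a unit of $L$ of relative norm one, and $e^\lambda=u^n$ with $n>0$.
Since $\pi_{v_*}(u^n)$ has order $M_2$, the integer $n$ is odd. The remark
following \eqref{three} now determines $\omega$.
\end{proof}

The characteristic polynomial of $x=\delta^n\omega$ belongs to two stable
classes, those of $x$ and of $\iota x\iota$. We compute their joint
contribution.

\begin{proposition}\label{evaluate}
There is a constant $c_3>0$ such that, for all odd $n>0$ and all $\omega\in W$,
the element $x=\delta^n\omega$ satisfies
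\[
O^\kappa_x(f)+O^\kappa_{\iota x\iota}(f)=
\begin{cases}
c_3\displaystyle\sum_{i:\ \omega_i^n=\omega}s_iZ(n,\omega_i)&\text{if }3\nmid n,\\
0&\text{if }3\mid n.
\end{cases}
\]
\end{proposition}
\begin{proof}
Let $\gamma$ be $x$ or $\iota x\iota$. In this proof a \emph{constant} is a
non-negative number which may depend on this choice, but not on $n$ or
$\omega$, and which is positive when $\gamma=x$.

By (B) and (C), Lemma \ref{aux} applies at every place of $S$. The elements $t$
in that lemma are the images of $x=(x_0,\dots,x_r)$ under the signed
permutations with an even number of inversions if $\gamma=x$, and with an odd
number if $\gamma=\iota x\iota$. Recall that $\kappa=\kappa_{P_0}$. From the
description of $V_v$ in Section \ref{pre} we see that $\kappa(t)=1$, unless
$v=v_d$ and the eigenvalue $u^{\pm n}$ is not in coordinate $0$. In that case
$\kappa(t)=-1$. We go through the factors of \eqref{f}.

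\emph{The place $w_d$.} The values of $\pi_{w_d}$ on $\mu_M$ are even. So $t$
contributes only if $t_0=u^{\pm n}$, and then $y_d=\pm n$. The factor is a
constant times $\chi_{12}(n)$.

\emph{The place $v_d$.} Write $j=j(d)$. A signed permutation can contribute
only if it takes $\pi_{v_d}(\delta)^{(2)}$ to an odd multiple of itself. The set
of these signed permutations is independent of $n$ and $\omega$, and it
contains the identity. The coordinates $0$ and $j$ of this vector are equal, of
order $4d$, and no other two agree up to sign. So for each such $t$ there is a
sign $\nu$ for which
\[
(t_0,t_j)=(x_0^\nu,x_j^\nu)\qquad\text{or}\qquad(t_0,t_j)=(x_j^\nu,x_0^\nu).
\]
In both cases $n_d\equiv\nu n\pmod4$. Let $b=\pi_{v_d}(t)$. In the first case
$\kappa(t)=1$ and $b_0-b_j\equiv\nu n\pmod 3$. In the second case
$\kappa(t)=-1$ and $b_0-b_j\equiv-\nu n\pmod3$. Every term therefore equals
$\chi_4(\nu n)\chi_3(\nu n)=\chi_{12}(n)$, and the factor is a constant times
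$\chi_{12}(n)$.

These factors vanish if $3\mid n$. From now on assume that $(n,6)=1$. The
factors at $w_d$ and $v_d$ then multiply to a constant.

\emph{The places $w_\epsilon$ and $v_*$.} Up to a constant, $f_*$ is the sum,
over all $k\in A^I$ with $\sum k_i$ odd, of $\prod s_i^{k_i}$ times the
indicator function of the conditions \eqref{k1} and \eqref{k2}. Fix such a $k$.
The element $\sum\epsilon_ik_i$ is odd, and each of $u^{n}$ and $u^{-n}$ occurs
as $t_0$ equally often. So the factor at $w_\epsilon$ is a constant if
\begin{equation}\label{pm}
\textstyle\sum_i\epsilon_ik_i\in\{n,-n\},
\end{equation}
and it is zero otherwise.

We claim that if \eqref{pm} holds for all $\epsilon$, then $2k_i\ne0$ for
exactly one $i$. There is at least one such index, because $2n\ne0$ in $A$.
Suppose that there are two, say $1$ and $2$. Changing either $\epsilon_1$ or
$\epsilon_2$ changes the sum in \eqref{pm}, and so negates it. Let $y$ be the
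sum of all the $k_i$, and let $y'=y-k_1-k_2$. Then
\[
y'+k_1+k_2=y'-k_1-k_2=y,\qquad y'+k_1-k_2=y'-k_1+k_2=-y.
\]
Thus $2y=2y'=-2y$, and so $4n=0$ in $A$. This is false, and the claim follows.

Hence there are an index $i$ and a sign $\nu$ such that $k_l\in\{0,Q/2\}$ for
$l\ne i$ and $\sum_lk_l=\nu n$. Conversely, all $2^{|I|-1}$ vectors of this form
satisfy \eqref{pm} for every $\epsilon$. For each of them
$\prod_ls_l^{k_l}=s_i$. Since $6M$ divides $Q/2$, condition \eqref{k2} becomes
\[
\pi_{v_*}(t)=\pi_{v_*}\bigl((\delta\omega_i)^{\nu n}\bigr).
\]
This forces $x$ and $(\delta\omega_i)^n$ to have the same roots of unity as
eigenvalues, that is, $\omega=\omega_i^n$. By regularity it then forces
$t=x^\nu$. The number of signs $\nu$ for which $x^\nu$ is stably conjugate to
$\gamma$ is a constant. So the factor coming from $f_*$ is a constant times
$\sum_{i:\ \omega_i^n=\omega}s_i$.

\emph{The places outside $S$.} We may assume that $x=(\delta\omega_i)^n$ for
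some $i$. Conjugation by $\iota$ shows that the factors for $x$ and
$\iota x\iota$ are equal. By (C), $R(n,\omega_i)$ is a unit at every place of
$S$. By Lemma \ref{good}, the product of the factors outside $S$ is therefore
$Z(n,\omega_i)$.

We obtain the proposition by multiplying the factors and adding the results
for the two choices of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{covers}, $X_1$ and $X_2$ are connected double covers of the
closed orientable manifold $\Gamma\backslash\mathbb H^{2r+1}$. By Propositions
\ref{count} and \ref{vanish}, $\Delta(\lambda)=0$ unless $\lambda=n\ell$ with
$n$ odd. Every $\gamma$ which contributes has $F[\gamma]\simeq E$, so the
coefficient $\tau(\gamma)2^{-|\cP|}$ is the same for all of them. Summing
Proposition \ref{evaluate} over $\omega$, we see that $\Delta(n\ell)=0$ if
$3\mid n$. If $(n,6)=1$, then $\Delta(n\ell)$ is a fixed positive multiple of
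$\sum_is_iZ(n,\omega_i)$. By Lemma \ref{weights} there is a real number $c\ne0$
such that
\[
\Delta(\lambda)=
\begin{cases}
6c\ell&\text{if }\lambda=n\ell\text{ with }(n,6)=1,\\
0&\text{otherwise.}
\end{cases}
\]

The lengths of closed geodesics are bounded away from zero, so the sums
\eqref{Delta} are finite. M\"obius inversion gives
\[
\lambda\bigl(m_{X_1}(\lambda)-m_{X_2}(\lambda)\bigr)
=\sum_{k\ge1}\mu(k)\Delta(\lambda/k).
\]
The right side vanishes unless $\lambda=n\ell$ for a positive integer $n$. The
indicator function of $(n,6)=1$ is $\sum_{k\mid(n,6)}\mu(k)$. So for
$\lambda=n\ell$ the right side is $6c\ell\mu(n)$ if $n\mid6$, and zero
otherwise. Dividing by $n\ell$ gives the four values in the theorem. The case
$n=6$ shows that $c$ is an integer.
\end{proof}

\section{Applications of the main theorem}\label{applications}
We begin with the classification announced in the introduction.

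\begin{proof}[Proof of Corollary \ref{rankone}]
For real hyperbolic spaces of even dimension the property is the main theorem
of \cite{BR11}. For the complex, quaternionic and octonionic hyperbolic spaces
which are not real hyperbolic, Theorem 3 of \cite{Ke14} states that the length
spectra are equal as soon as
\[
\sum_{\lambda\le t}|m_{X_1}(\lambda)-m_{X_2}(\lambda)|=O(e^{at})
\]
for some $a<1$. This covers finite exceptional sets. In the remaining cases
Theorem \ref{main} gives a counterexample.
\end{proof}

\begin{corollary}\label{ruelle}
For the manifolds of Theorem \ref{main} we have
\[
\frac{\zeta_{X_1}(s)}{\zeta_{X_2}(s)}=
\left(\frac{(1-e^{-s\ell})^6(1-e^{-6s\ell})}
{(1-e^{-2s\ell})^3(1-e^{-3s\ell})^2}\right)^{c}.
\]
The set of zeros and poles of this quotient is exactly the arithmetic
progression $(\pi i/3\ell)\Z$.
\end{corollary}
\begin{proof}
The formula restates Theorem \ref{main}. Its right side can have a zero or a
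pole only where $e^{-s\ell}$ is a root of unity of order $1$, $2$, $3$ or $6$.
Its order of vanishing at these points is $2c$, $-2c$, $-c$ and $c$
respectively.
\end{proof}

\begin{remark}
By Theorem 2 of \cite{Ke14}, the manifolds $X_1$ and $X_2$ are isospectral for
the Laplacian on functions. So strong multiplicity one is not restored by
assuming in addition that the two manifolds are commensurable, have the same
volume and are isospectral.
\end{remark}

\begin{remark}
By Theorem 4 of \cite{Ke14}, two such length spectra cannot differ at exactly
one length. We do not claim that four is the least possible number.
\end{remark}

\end{document}
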